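# Slow Mixing of the Flip Markov Chain on Higher Bruhat Orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** The elements of the higher Bruhat order $B(n,r-1)$ are the $r$-signotopes on $n$ elements. They encode arrangements of pseudohyperplanes and fine tilings of cyclic zonotopes. The natural Markov chain on signotopes changes one sign at a time. For $r=3$ it is the triangle flip chain on pseudoline arrangements, whose mixing time is a long-standing open problem.

We answer the mixing question in the negative for all ranks except polylogarithmically many at either end of the range. If $m=\min\{r,n-r\}$ is at least $(\log n)^{40}$, then the mixing time is doubly exponential in $m^{1/3}$, and hence superpolynomial in the number of signs. The bound also holds for chains that change many signs in one step. The case of bounded rank remains open.

## 1 Introduction

An *$r$-signotope* on $n$ ordered elements assigns a sign $\sigma(X)\in\{+,-\}$ to every $r$-subset $X$, such that for every $(r+1)$-subset $P=\{p_0<\dots<p_r\}$ the sequence
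$$\sigma(P\setminus p_0),\ \sigma(P\setminus p_1),\ \dots,\ \sigma(P\setminus p_r)$$
has at most one sign change. Signotopes of rank 2 are permutations, and signotopes of rank 3 are simple arrangements of pseudolines [FW01]. In general they are the elements of the higher Bruhat order $B(n,r-1)$ of Manin and Schechtman [MS89]. They also correspond to the fine tilings of a cyclic zonotope of dimension $r-1$, and to the generic extensions of a cyclic arrangement by a pseudohyperplane [Zie93]. For fixed $r\ge3$ there are $2^{\Theta(n^{r-1})}$ of them [Bal19, BFS23].

Two signotopes are related by a *flip* if they differ in a single sign. The flip graph is the diagram of the higher Bruhat order, so it is connected. The *flip Markov chain* picks an $r$-set uniformly at random and, with probability $1/2$, changes its sign if the result is a signotope. This chain converges to the uniform distribution. It is *rapidly mixing* if its mixing time is polynomial in the number $N=\binom nr$ of signs.

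For $r=2$ the chain is the adjacent transposition shuffle, which is rapidly mixing [Wil04]. Luby, Randall and Sinclair [LRS01] proved rapid mixing for a related chain on lozenge tilings. Destainville [Des02] gave evidence for rapid mixing of flips on octagonal tilings, and Linde, Moore and Nordahl [LMN01] conjectured it for a higher-dimensional analogue of lozenge tilings. For $r=3$, Alves Radtke et al. [ARF+24, Question 4] record the mixing time as a long-standing problem. The study of the flip graph in arbitrary rank goes back to Felsner and Weil [FW01]. Recently Marc [Mar26] showed that computing distances in it is NP-hard for every fixed $r\ge3$. We are not aware of an earlier superpolynomial lower bound on the mixing time in any rank.

We prove that the flip chain is not rapidly mixing when both $r$ and $n-r$ are at least $(\log n)^{40}$. For all these ranks and large $n$, Theorem 1 gives
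$$\tau_{\rm mix}\ \ge\ 2^{2^{(\log N)^{0.3}}}.$$
The proof needs the rank to grow with $n$. It does not decide the question for pseudolines, or for any other fixed rank.

The obstruction is a family of signotopes in which the $r$-sets with sum divisible by $n$ can be flipped independently. In rank 3 the same arithmetic pattern underlies the arrangements with many triangles of Füredi and Palásti [FP84]. To leave the vicinity of this family, the chain has to create a large cluster of other flips. We show that such a cluster freezes more signs than it frees.

We count clusters with the container method of Sapozhenko [Sap87]. This method was applied to the hard-core model by Galvin and Kahn [GK04] and to slow mixing by Galvin and Tetali [GT06]; see also [JMP24]. Two difficulties are particular to signotopes. The relevant graph is far from regular and expands only weakly. Moreover, the signotope condition allows exceptions to the order relations that a cluster would otherwise obey.

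## 2 Preliminaries

We first describe signotopes by their difference from a fixed one. Then we introduce a graph on the $r$-sets and recall the conductance bound. Logarithms are to base 2.

### 2.1 Signotopes and admissible sets

The ground set is $\mathbb Z_n=\{0,\dots,n-1\}$, and its $r$-subsets are called *sites*. The *packet* of an $(r+1)$-set consists of the $r+1$ sites contained in it. The *level* of a site $X$ is the residue of $\sum_{x\in X}x$ in $\{0,\dots,n-1\}$, and $L_\ell$ is the set of sites of level $\ell$.

The sites of a packet have distinct levels. We always order them by increasing level. A set $D$ of sites is *admissible* if it meets every packet in an initial or a final segment, possibly empty.

**Lemma 1.** *Let $\sigma_0(X)=(-1)^{\lfloor \sum_{x\in X}x/n\rfloor}$. A sign function $\sigma$ is a signotope if and only if $\{X:\sigma(X)\ne\sigma_0(X)\}$ is admissible.*

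**Proof.** List the sites of a packet by increasing sum. This is the reverse of the order used in the definition of a signotope. The sums differ by less than $n$, so the exponent in $\sigma_0$ increases at most once along the list. If it increases, the level order arises by moving the sites with the larger exponent to the front.

Up to a global sign, the values of $\sigma\sigma_0$ in level order are therefore obtained from the values of $\sigma$ by repeating one operation: move the last entry to the front and negate it. This operation and its inverse preserve the property of having at most one sign change. □

From now on we identify signotopes with admissible sets, so a flip adds or removes one site. Every subset of $L_0$ is admissible, and so is the complement of an admissible set.

### 2.2 Steps and runs

If $u\in X$ and $u+1\notin X$, with addition in $\mathbb Z_n$, then replacing $u$ by $u+1$ is a *step up* from $X$. The inverse is a *step down*. Sites related by a step are *neighbors*. A step up raises the level by one modulo $n$.

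A *run* of $X$ is a maximal cyclic interval contained in $X$, and a *gap* is a run of the complement. Let $\deg X$ be the number of runs. There are exactly $\deg X$ steps up from $X$ and exactly $\deg X$ steps down. The degrees of neighbors differ by at most one.

We use the edge isoperimetric inequality of the hypercube [Har76].

**Fact A.** A set $W$ of vertices of a hypercube spans at most $\frac12|W|\log|W|$ edges.

The edges of the grid $\mathbb Z^k$ split into two classes, each forming a disjoint union of hypercubes. Similarly, partition the pairs $\{u,u+1\}$ of $\mathbb Z_n$ into three matchings. The steps along one matching form a disjoint union of hypercubes. This gives the following.

**Fact B.** A finite set $W\subset\mathbb Z^k$ spans at most $|W|\log|W|$ grid edges. A set $W$ of sites spans at most $\frac32|W|\log|W|$ pairs of neighbors.

### 2.3 Markov chains and mixing times

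The mixing time $\tau_{\rm mix}$ of an ergodic chain is the least time at which, from every start, the total variation distance to the stationary distribution $\pi$ is at most $1/4$. It is at least $1/(4\Phi)$, where $\Phi$ is the conductance [LPW09, Theorem 7.3]. Combining this with the hour glass lemma of Felsner and Heldt [FH16, Lemma 1] gives the form we need.

**Fact C.** Let $\Omega^-,\Omega^0,\Omega^+$ partition the state space, and suppose that there is no transition from $\Omega^-$ to $\Omega^+$. Then
$$\tau_{\rm mix}\ \ge\ \frac{\min\{\pi(\Omega^-),\pi(\Omega^+)\}}{4\,\pi(\Omega^0)}.$$

## 3 Slow mixing for signotopes

Throughout this section $n$ is larger than a suitable absolute constant, and $m=\min\{r,n-r\}\ge(\log n)^{40}$. We put
$$s=\lfloor m^{1/3}\rfloor,\qquad d=s^{0.9},\qquad M=2^{s/4}.$$
Then $\log n=O(s^{0.075})$, so $M$ exceeds every fixed power of $n$. All implied constants are absolute.

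**Theorem 1.** *Consider an ergodic Markov chain on the $r$-signotopes on $n$ elements whose stationary distribution is uniform and whose transitions change at most $2^{s/4}$ signs. Then*
$$\tau_{\rm mix}\ \ge\ 2^{2^{s/5}}.$$
*In particular, this holds for the flip Markov chain.*

Since $\log N\le m\log n\le m^{41/40}$, the bound stated in the introduction follows.

### 3.1 Clusters and the hour glass partition

Two sites are *close* if they have at least $r-2$ common elements. A site is close to at most $n^4$ sites. The *clusters* of an admissible set $D$ are the connected components of $D\setminus L_0$ under closeness. Note that if a packet meets a cluster $K$, then all its sites in $D\setminus L_0$ belong to $K$.

For a set $K$ of sites outside $L_0$ we define two subsets of $L_0$.

- $B^+(K)$ consists of the sites of $L_0$ in packets that meet $K$ and whose last site is not in $K$.
- $B^-(K)$ consists of the sites of $L_0$ in packets that meet $K$ and whose second site is not in $K$.

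Let $B(K)=B^+(K)\cup B^-(K)$, and suppose that $K$ is a cluster of $D$. In a packet of the first kind, $D$ is a nonempty initial segment. In a packet of the second kind, $D$ is a final segment that misses the first site. Hence
$$B^+(K)\subseteq D\qquad\text{and}\qquad B^-(K)\cap D=\emptyset. \tag{1}$$

A packet is *heavy* for $K$ if it contains at least $r/5$ sites of $K$.

**Lemma 2.** *Let $|K|\le2^s$, and let $I$ be the number of pairs consisting of a heavy packet and a site of $K$ in it. Then $I\le2s|K|$, and there are at most $10s|K|/r$ heavy packets.*

**Proof.** Let $q$ be the number of heavy packets. Then $q\le 5I/r$ and $q\le n|K|$. The sites of $K$ and the $(r+1)$-sets of the heavy packets are at most $2^{2s}$ vertices of the $n$-cube, and they span $I$ edges. Fact A gives
$$I\le s(|K|+q)\le s|K|+5sI/r.$$
Both bounds follow, since $r\ge10s$. □

The main work goes into the following estimate.

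**Proposition 1.** *Let $\mathcal K$ be the family of sets $K$ with $M<|K|\le2^s$ that are clusters of some admissible set. Then*
$$\varepsilon:=\sum_{K\in\mathcal K}2^{-|B(K)|}\ \le\ \tfrac18\cdot2^{-2^{s/5}}.$$

**Proof of Theorem 1, assuming Proposition 1.** Let $\Omega^-$ contain the admissible sets all of whose clusters have size at most $M$. Let $\Omega^+$ contain those with a cluster of size greater than $2^s$. Let $\Omega^0$ be the rest.

**Claim 1.** There is no transition from $\Omega^-$ to $\Omega^+$.

A transition adds at most $M$ sites, and each of them is close to at most $n^4$ old clusters. Starting in $\Omega^-$, every new cluster therefore has size at most $M+n^4M^2\le2^s$. △

**Claim 2.** $|\Omega^+|\ge|\Omega^-|$.

It suffices to show that the complement of a set $D\in\Omega^-$ lies in $\Omega^+$. Suppose that it does not. Then Lemma 2 applies to all clusters of $D$ and of its complement, and their values of $I$ sum to at most $2sN$.

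On the other hand, every packet has at least $r$ sites outside $L_0$, so at least $r/2$ of its sites lie in one of these clusters. There are $N(n-r)/(r+1)$ packets. It follows that $n-r\le8s$, a contradiction. △

**Claim 3.** $|\Omega^0|\le2\varepsilon|\Omega^-|$.

Fix $K\in\mathcal K$ and write $B=B(K)$. Let $D\in\Omega^0$ have $K$ as a cluster. For any $B'\subseteq B$ put
$$D'=\bigl(D\setminus(K\cup B)\bigr)\cup B'.$$
Consider a packet that meets $K\cup B$. Each of its sites is close to a site of $K$, so its sites in $D\setminus L_0$ belong to $K$. Thus $D'$ meets this packet in a subset of $L_0$. All other packets are unchanged, so $D'$ is admissible. Its clusters are clusters of $D$, and hence $D'\in\Omega^-\cup\Omega^0$.

By (1), the map $(D,B')\mapsto D'$ is injective. Therefore at most $2^{-|B|}\,|\Omega^-\cup\Omega^0|$ members of $\Omega^0$ have $K$ as a cluster. Summing over $K$ gives $|\Omega^0|\le\varepsilon(|\Omega^-|+|\Omega^0|)$, and the claim follows. △

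The three claims and Fact C yield $\tau_{\rm mix}\ge1/(8\varepsilon)$. □

### 3.2 Exceptional sites of a cluster

We would like to say that a cluster which contains a site also contains the neighbors of that site on the way to $L_0$. This can fail, because $D$ may meet a packet in the wrong kind of segment. We show that failures are rare.

Let $K\in\mathcal K$. A site of $K$ is *exceptional* if at least one of the following holds:

1. it is the first or the last site of $K$ in a heavy packet;
2. it lies in at least $r/5$ heavy packets;
3. its degree is less than $2d$.

Let $K_0$ be the set of exceptional sites. By Lemma 2, at most $30s|K|/r$ sites satisfy condition 1 or 2. A site is determined by the endpoints of its runs, so at most $2n^{4d}=2^{O(s^{0.975})}$ sites satisfy condition 3. Since $r\ge s^3$ and $|K|>M$, we obtain
$$|K_0|\le31\,|K|/s^2. \tag{2}$$

**Lemma 3.** *Let $Y\in K\setminus K_0$ have level $\ell$.*

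*(a) If $\ell\le n/2$ and $X$ is a step down from $Y$, then $X\in K$ for $\ell>1$, and $X\in B^+(K)$ for $\ell=1$.*

*(b) If $\ell>n/2$ and $X$ is a step up from $Y$, then $X\in K$ for $\ell<n-1$, and $X\in B^-(K)$ for $\ell=n-1$.*

**Proof.** Let $K$ be a cluster of $D$. The map $X\mapsto-X$ exchanges steps up and steps down, and it reverses the order of the sites outside $L_0$ in each packet. The symmetric difference of $-D$ and $L_0$ is admissible and has $-K$ as a cluster. Also $B^+(-K)=-B^-(K)$. So it is enough to prove (a).

For $x\in\mathbb Z_n$ let
$$w(x)=|Y\cap\{x+1,\dots,x+\ell\}|.$$
If $x\notin Y$ and $z\in Y$, the site $(Y\cup x)\setminus z$ has level $\ell+x-z$ modulo $n$. Hence, in the packet of $Y\cup x$, exactly $w(x)$ sites precede $Y$ and $r-w(x)$ sites follow it.

Suppose that (a) fails for $X$, and write $X\cup Y=Y\cup x_0$. In this packet $X$ immediately precedes $Y$. If $\ell>1$, then $X\notin D$. If $\ell=1$, then both the second site $Y$ and the last site are in $K$. In either case $K$ meets the packet exactly in $Y$ and the sites following $Y$. As $Y$ is not exceptional, the packet is not heavy. Therefore $w(x_0)>4r/5$.

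The average value of $w$ is $r\ell/n\le r/2$, and
$$w(x)-w(x-1)=\mathbf 1[x+\ell\in Y]-\mathbf 1[x\in Y].$$
So for every integer $v$ with $r/2<v\le4r/5$ there is an $x$ with $w(x-1)=v-1$ and $w(x)=v$. This $x$ is not in $Y$.

In the packet of $Y\cup x$, the set $D$ contains $Y$ together with all $v$ preceding sites or all $r-v$ following sites. At most one of these sites is in $L_0$, so the packet is heavy. We have found at least $0.3r-1\ge r/5$ heavy packets containing $Y$. This contradicts $Y\notin K_0$. □

### 3.3 Containers for one level

Fix two consecutive levels $U=L_\ell$ and $V=L_{\ell-1}$. We work in the bipartite graph of steps between them and write $\Gamma$ for neighborhoods in this graph.

**Lemma 4.** *Let $A\subseteq U$ be nonempty, with $|A|\le2^s$ and with all degrees at least $2d$. Then there are a container $S$ with $A\subseteq S\subseteq U$, and a certificate consisting of one bit and sets $T_1,\dots,T_6\subseteq U\cup V$, with the following properties. Here $\Delta=|\Gamma(A)|-|S|$.*

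*(i) The container $S$ is determined by $\ell$ and the certificate.*

*(ii) $\Delta=\Omega(s^{-1.2}|A|)$ and $\sum_i|T_i|=O(s^{-0.2}\Delta)$.*

*(iii) Every site of $\bigcup_iT_i$ is within three steps of $A$, and every site of $A$ is within three steps of $\bigcup_iT_i$.*

**Proof.** Replacing each site $X$ by $-(\mathbb Z_n\setminus X)$ preserves steps, their directions, and degrees. We may therefore assume that $r=m\le n/2$. Put
$$G=\Gamma(A),\qquad \bar A=\{Y\in U:\Gamma(Y)\subseteq G\},\qquad W=\bar A\cup G.$$
Then $|W|\le2n^2|A|\le2^{2s}$. All sites within four steps of $A$ have degree at least $d$.

**Claim 1.** There are edge weights $\omega$ such that, for every site $Z$ within three steps of $A$, each edge at $Z$ has weight between $1/(2\deg Z)$ and $2/\deg Z$, and these weights sum to $1+O(d^{-2})$.

Let $\kappa(Z)$ be the number of runs of length at least two minus the number of gaps of length one. A step moves an end of a run into an adjacent gap. It changes the degree by
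$$\mathbf 1[\text{the run has length}\ge2]-\mathbf 1[\text{the gap has length }1].$$
Hence the changes of degree sum to $\kappa(Z)$ over the steps up from $Z$, and also over the steps down.

Put $\rho(Z)=\kappa(Z)/(2\deg^2Z)$. In either direction we get
$$\sum_{Z'}(\deg Z\,\deg Z')^{-1/2}=1-\rho(Z)+O(d^{-2}).$$
We have $\rho=O(1/d)$. A step changes $\kappa$ by $O(1)$, so it changes $\rho$ by $O(d^{-2})$. For neighbors $X\in V$ and $Y\in U$, the weights
$$\omega(XY)=(1+\rho(X))\,(\deg X\,\deg Y)^{-1/2}$$
are therefore as required. △

Write $\omega(\cdot,\cdot)$ for the total weight of the edges between two sets. If $S'\subseteq U$ and $F'\subseteq V$ lie within three steps of $A$, then Claim 1 gives
$$|S'|-|F'|=\omega(S',V\setminus F')-\omega(F',U\setminus S')+O\bigl((|S'|+|F'|)/d^2\bigr). \tag{3}$$
Let $t=\omega(G,U\setminus\bar A)$. Applying (3) to $\bar A$ and $G$ yields
$$|G|-|\bar A|=t+O(|W|/d^2). \tag{4}$$
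In particular $|W|\le3|\bar A|+2t$.

**Claim 2.** $|W|=O(st)$.

We first treat the sites of large degree. Let $W_i$ be the set of sites of $W$ with degree greater than $i$. By Fact B, the set $W_i$ spans at most $3s|W_i|$ edges, each of weight at most $2/i$. Every edge at a site of $W_{i+1}$ is spanned by $W_i$ or is counted in $t$. Thus
$$\tfrac12|W_{i+1}|\le\frac{12s}{i}\,|W_i|+t.$$
For $i\ge50s$ this implies $|W_{i+1}|\le\frac12|W_i|+2t$. With $h=51s$ we obtain
$$|W_h|\le2^{-s}|W|+4t. \tag{5}$$

Now let $A'=\bar A\setminus W_h$. A site of $A'$ is disjoint from at least $n-r-h\ge n/3$ of the pairs $\{a-1,a\}$. Choose $a$ such that at least $|A'|/3$ sites of $A'$ avoid $\{a-1,a\}$. Represent every site as an increasing vector with entries in $\{a,\dots,a+n-1\}$.

For $0\le j\le k=\lfloor r/2\rfloor$, let $v_j$ be the vector whose first $j$ entries are $-1$, whose last $j$ entries are $+1$, and whose other entries are $0$. The vectors $v_1,\dots,v_k$ are linearly independent. Apply Fact B in each coset of the lattice they generate. It shows that there are at most $2s|A'|$ pairs $(Y,j)$ with $j\ge1$ and $Y,Y+v_j\in A'$. Since $k\ge24s$, some $j$ occurs in at most $|A'|/12$ of these pairs. For this $j$, at least $|A'|/4$ sites $Y\in A'$ avoid $\{a-1,a\}$ and satisfy $Y+v_j\notin A'$.

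For such a site $Y$, all of $Y+v_0,\dots,Y+v_j$ are sites of $U$. We get from $Y+v_{i-1}$ to $Y+v_i$ by stepping down with the $i$-th entry and then up with the $i$-th last entry. Let $i$ be minimal with $Y+v_i\notin A'$. The second of these two steps is an edge from a site $X\in G$ to the site $Y'=Y+v_i$, where $\deg X\le h+1$ and $\deg Y'\le h+2$. This edge determines $i$, and hence it determines $Y$.

If $Y'\notin\bar A$, the edge contributes at least $1/(2h+2)$ to $t$. Otherwise $Y'\in W_h$, and there are at most $(h+2)|W_h|$ such edges. Therefore
$$|A'|/4\le(2h+2)\,t+(h+2)|W_h|.$$
Together with (5) and $|W|\le3|\bar A|+2t$, this gives $|W|=O(st)+O(s2^{-s})|W|$. The claim follows. △

By Claim 2, the error term in (4) is $O(s^{-0.8}t)$. Hence
$$|G|-|\bar A|\ge t/2. \tag{6}$$
The next two claims follow the two approximation steps of Sapozhenko, with thresholds adapted to the local degree.

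**Claim 3.** There are sets $T_1,T_2,T_3$ of total size $O(s^{-0.7}t)$ that determine a set $F\subseteq G$ with $|G\setminus F|\le4t$.

Let $G'$ consist of the sites of $G$ that have at least half of their neighbors in $\bar A$. Every other site of $G$ contributes at least $1/4$ to $t$, so $|G\setminus G'|\le4t$.

Form $T_1$ by including each $X\in G$ independently with probability $s^{0.1}/(d\deg X)$. Put
$$T_2=\Gamma(T_1)\setminus\bar A,\qquad F_0=\Gamma(\Gamma(T_1)\setminus T_2),\qquad T_3=G'\setminus F_0,\qquad F=F_0\cup T_3.$$
Then $G'\subseteq F\subseteq G$.

Two distinct sites $X,X'\in V$ have at most two common neighbors, because the element moved by the step from $X$ must lie in $X\setminus X'$, and this set has at most two elements. So a site $X\in G'$ shares a neighbor in $\bar A$ with at least $\deg^2X/5$ sites of $G$. Each of them has degree at most $\deg X+2$. The probability that $X\notin F_0$ is therefore at most $\exp(-s^{0.1}/6)$.

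The expected value of $|T_1|+|T_2|+|T_3|$ is thus at most
$$|G|\,s^{0.1}/d^2+2t\,s^{0.1}/d+|G|\exp(-s^{0.1}/6)=O(s^{-0.7}t).$$
Fix an outcome that attains this bound. △

**Claim 4.** There are sets $T_4,T_5$ of total size $O(s^{-0.45}t)$ that, together with $F$, determine sets $S^*\supseteq\bar A$ and $F^*\subseteq G$ with $|S^*|\le|F^*|+O(s^{-0.45}t)$.

Let $\eta=s^{-0.45}$. As long as some $Y\in\bar A$ has more than $\eta\deg Y$ neighbors outside $F$, put $Y$ into $T_4$ and add its neighbors to $F$. Each round adds more than $\eta d=s^{0.45}$ sites of $G$, so $|T_4|\le4s^{-0.45}t$.

Let $S^*$ be the set of all $Y\in U$ with at most $\eta\deg Y$ neighbors outside the resulting set $F$. Then $\bar A\subseteq S^*$. Every site of $S^*\setminus\bar A$ has at least half of its neighbors in $G$, so it contributes at least $1/4$ to $t$. Hence $|S^*\setminus\bar A|\le4t$.

As long as some $X\in V\setminus G$ has more than $\eta\deg X$ neighbors in $S^*$, put $X$ into $T_5$ and remove its neighbors from $S^*$. No site of $\bar A$ is removed, so $|T_5|\le4s^{-0.45}t$. Finally, let $F^*$ consist of $F$ and all $X\in V$ that still have more than $\eta\deg X$ neighbors in $S^*$. Then $F^*\subseteq G$.

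Every edge between $S^*$ and $V\setminus F^*$ has an end in $S^*\setminus\bar A$ or in $G\setminus F^*$. There are at most $8t$ such ends, and at each of them these edges have total weight at most $2\eta$. Thus $\omega(S^*,V\setminus F^*)\le16\eta t$, and (3) completes the proof of the claim. △

We now choose the container. The bit of the certificate records which of the following two cases occurs.

- If $|G\setminus F^*|\ge s^{-0.2}t$, let $S=S^*$ and $T_6=\emptyset$. Claim 4 gives $\Delta\ge s^{-0.2}t/2$, and the certificate has size $O(s^{-0.45}t)$.
- Otherwise let $S=\bar A$ and $T_6=G\setminus F^*$. The certificate determines $G$, and hence $\bar A$. By (6) we have $\Delta\ge t/2$, and the certificate has size $O(s^{-0.2}t)$.

In both cases (i) holds, and (ii) follows from Claim 2.

For (iii), note that $T_1,T_3,T_6\subseteq G$, that $T_2,T_4\subseteq\Gamma(G)$, and that $T_5\subseteq\Gamma(\Gamma(G))$. Conversely, every site of $A$ has a neighbor in the final set $F$, and every site of $F$ is within two steps of $T_1\cup T_3\cup T_4$. □

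### 3.4 Completing the proof of Theorem 1

It remains to bound the sum over the clusters.

**Proof of Proposition 1.** Let $K\in\mathcal K$. For $1\le\ell\le n-1$ put $A_\ell=(K\setminus K_0)\cap L_\ell$. Let $G_\ell$ be the set of sites one step down from $A_\ell$ if $\ell\le n/2$, and one step up from $A_\ell$ otherwise. Put $g_\ell=|G_\ell|$.

By Lemma 3 we have $G_1\subseteq B^+(K)$ and $G_{n-1}\subseteq B^-(K)$, and every other $G_\ell$ is contained in $K$. With (1) this gives
$$|B(K)|\ge g_1+g_{n-1}. \tag{7}$$

Apply Lemma 4 to each nonempty $A_\ell$, using the symmetry $X\mapsto-X$ when $\ell>n/2$. This yields a container $S_\ell$ and a certificate. For empty $A_\ell$ both are empty. Put
$$\Delta_\ell=g_\ell-|S_\ell|,\qquad \Delta=\sum_\ell\Delta_\ell.$$
The *record* of $K$ consists of the set $K_0$, the numbers $g_\ell$, and the certificates. It determines all containers, and hence it determines $\Delta$. From (2) and Lemma 4(ii) we get
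$$\Delta=\Omega(s^{-1.2}|K|)=\Omega(s^{-1.2}M)\qquad\text{and}\qquad|K_0|=O(s^{-0.8}\Delta). \tag{8}$$

**Claim 1.** There are at most $2^{\Delta/4}$ records with a given value of $\Delta$.

Let $R$ be the union of $K_0$ and all sets in the certificates. Then $|R|=O(s^{-0.2}\Delta)$. Join two sites if they have at least $r-8$ common elements. This graph has maximum degree at most $n^{16}$. By Lemma 4(iii) and the connectivity of $K$, the set $R$ is connected in it.

A walk around a spanning tree describes $R$, so there are at most $N\cdot n^{O(s^{-0.2}\Delta)}$ choices for $R$. A site of $R$ can occur only in $K_0$ and in the certificates of three levels, so $O(1)$ bits tell which sets contain it. The numbers $g_\ell$ and the bits of the certificates take $O(n^2)$ further bits.

In total a record is described by $O(n^2)+O(s^{-0.2}\Delta\log n)$ bits. This is $o(\Delta)$, by (8) and $\log n=O(s^{0.075})$. △

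**Claim 2.** The clusters with a given record contribute at most $2^{-\Delta+|K_0|}$ to $\varepsilon$.

Choose the sets $A_\ell$ for $\ell=\lfloor n/2\rfloor,\dots,1$ in this order. For the first of them there are at most $2^{|S_\ell|}$ choices. Once $A_{\ell+1}$ is chosen, $G_{\ell+1}$ is known, and
$$G_{\ell+1}\setminus K_0\ \subseteq\ A_\ell\ \subseteq\ S_\ell.$$
This leaves at most $2^{|S_\ell|-g_{\ell+1}+|K_0\cap L_\ell|}$ choices for $A_\ell$.

Since $|S_\ell|=g_\ell-\Delta_\ell$, the terms $g_\ell$ in the exponents telescope to $g_1$. The levels above $n/2$ are treated in the same way, in increasing order, and there the terms telescope to $g_{n-1}$. So at most
$$2^{\,g_1+g_{n-1}-\Delta+|K_0|}$$
clusters have the given record. The claim follows from (7). △

By (8) we have $|K_0|\le\Delta/4$. The two claims therefore show that the clusters with a given value of $\Delta$ contribute at most $2^{-\Delta/2}$ to $\varepsilon$. Summing over the values of $\Delta$ allowed by (8) gives
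$$\varepsilon\ \le\ 2^{-\Omega(s^{-1.2}\,2^{s/4})}\ \le\ \tfrac18\cdot2^{-2^{s/5}}.$$
This proves Proposition 1, and with it Theorem 1. □
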